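\documentclass{amsart}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand\R{\mathbf{R}}
\renewcommand\d{\partial}
\newcommand\del{\nabla}
\newcommand\e{\epsilon}
\newcommand\Ombar{\overline{\Omega}}
\newcommand\artanh{\operatorname{artanh}}
\newcommand\grad{\operatorname{grad}}

\title[Harmonic maps by damping]{Deforming a map into a harmonic map by damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a noncompact Riemannian manifold and $Y$ a complete Riemannian manifold whose sectional curvature has a negative upper bound. The main theorem of Yang \cite{Yan00} concerns a map $u_0: X \to Y$ whose differential stays away from rank $\le 1$ and whose Laplacian is small. Under some bounds on $X$ and $\d u_0$, it says that $u_0$ can be made harmonic by moving each point a bounded distance. Yang's proof integrates a flow on a Banach manifold of maps and controls it by Moser iteration.

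We give a short proof based on the damped equation
$$
\Delta u = \tfrac{1}{2}\mu \grad_u d(u,u_0)^2, \qquad \mu \ge 0.
$$
If we write $u = \exp_{u_0} v$, the damping term becomes the linear term $\mu v$, and the problem is trivial at $\mu = \infty$. The damping term also has a favorable sign, both in the Laplacian of the distance and in the Bochner formula. On a compact domain the maximum principle therefore gives a $C^1$ bound independent of $\mu$, and the Leray--Schauder theorem gives a solution at $\mu = 0$. The same gradient estimate lets the domain grow to $X$.

Apart from that fixed point theorem, the proof uses linear elliptic theory, Jacobi fields, and the Bochner formula. No existence, regularity, or compactness theorem for harmonic maps is quoted. The bounds on $X$ and $\d u_0$ turn out to be unnecessary, and the smallness constant obtained is the best possible.

\section{Statement of theorems}

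Manifolds are connected, $X$ is noncompact, and $Y$ is complete with nonpositive sectional curvature. We fix a smooth map $u_0: X \to Y$ and put $E = u_0^*TY$. The rest of the notation is explained in \S\ref{defs}.

\begin{theo}\label{main}
Let $K, \tau > 0$. Suppose that $Y$ has sectional curvature at most $-K^2$ and that
$$
\tau[u_0] \ge \tau, \qquad \|\Delta u_0\|_\infty \le \e < K\tau^2 .
$$
Then $E$ has a smooth section $v$ such that $u = \exp_{u_0} v$ is harmonic and
$$
|v| \le R := K^{-1}\artanh\frac{\e}{K\tau^2}.
$$
In particular, $u$ is homotopic to $u_0$ and $d(u_0,u) \le R$ everywhere.
\end{theo}

Taking $\e = K\tau^2/2$ gives Yang's Theorem 4 (we use the numbering of the arXiv version). There $X$ is also assumed complete, with Ricci curvature and Sobolev radius bounded below, $\d u_0$ is assumed bounded, and $\e$ may depend on these bounds and on the dimensions. Appendix~\ref{sharp} shows that the conclusion can fail when $\e = K\tau^2$.

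The proof of Theorem~\ref{main} is complete at the end of \S\ref{exist}. The other theorems stated in \cite[\S2]{Yan00} follow from the same lemmas, and we prove them in Appendix~\ref{others}.

\begin{theo}\label{unique}
In Theorem~\ref{main}, suppose also that $X$ is complete with Ricci curvature bounded below and that $\e \le K\tau^2/2$. Then $v$ is the only bounded smooth section of $E$ for which $\exp_{u_0} v$ is harmonic.
\end{theo}

\begin{theo}\label{Lp}
Suppose that $X$ is complete and that the bottom $\lambda_0$ of the spectrum of $-\Delta$ on $X$ is positive.
\begin{enumerate}
\item[(a)] If $u_0$ and $\exp_{u_0} v$ are harmonic and $\|v\|_p < \infty$ for some $1 < p < \infty$, then $v = 0$.
\item[(b)] If $2 \le p < \infty$ and $\|\Delta u_0\|_p < \infty$, then $E$ has a smooth section $v$ with $\|v\|_p < \infty$ such that $\exp_{u_0} v$ is harmonic.
\end{enumerate}
\end{theo}

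Theorem~\ref{unique} is the uniqueness that Yang asserts when he restates his Theorem 4 in \cite[\S8]{Yan00}. Its case $\e = 0$ is his Theorem 2. Theorem~\ref{Lp} consists of his Theorems 1 and 3, which are due to Ding--Wang \cite{DinWan91}.

\begin{rem}
The shortest route to Theorem~\ref{main} that we can assemble from earlier work runs as follows. One exhausts $X$ by compact domains and solves the Dirichlet problem on each, by Hamilton's heat flow with boundary \cite{Ham75} or by the regularity theory of Schoen--Uhlenbeck \cite{SchUhl83}. One bounds the distance to $u_0$ by an inequality of Schoen--Yau \cite{SchYau79}, and passes to the limit by Cheng's gradient estimate \cite{Che80}. Versions of this scheme appear in \cite{AkuMat, BenHul21}. For the use of the Schoen--Yau inequality with nondegenerate maps, see also \cite{HarWol97, TamWan98, Mar15}.

That route is short only because its nonlinear analysis is quoted. We keep the exhaustion and the distance inequality, which we prove. The solution of the Dirichlet problem and the passage to the limit are both obtained from one estimate, Lemma~\ref{grad}. No parabolic equation or theory of energy minimizers is involved. Deeper existence theorems under coarse hypotheses, such as \cite{BenHul21, RieSmi}, are not addressed here.
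\end{rem}

\begin{rem}
The ingredients have precedents. Hildebrandt--Kaul--Widman \cite{HKW75} applied Leray--Schauder theory to harmonic maps into simply connected targets. The damped equation is the Euler--Lagrange equation of the Moreau--Yosida approximation used by Jost \cite{Jos95}, and it is analogous to the perturbation by $\e\log h$ of Uhlenbeck--Yau \cite{UhlYau86}. Lemma~\ref{grad} is a Bernstein estimate in the manner of Cheng. A similar estimate and the barrier of Lemma~\ref{c1} are used by Chen--Jost \cite[\S3]{CheJos} for a heat flow. Our contribution is to use the damping as the Leray--Schauder homotopy, with estimates that are uniform in $\mu$.
\end{rem}

\section{Definitions}\label{defs}

For a smooth map $u: X \to Y$, we write $\d u$ for the differential, $|\d u|$ for its Hilbert--Schmidt norm, and $\Delta u$ for the trace of $\del\d u$. The map is \emph{harmonic} if $\Delta u = 0$. On functions and on sections of $E$, $\Delta$ is the trace of $\del^2$. The \emph{nondegeneracy coefficient} $\tau[u] \ge 0$ is given by
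$$
\tau[u]^2 = \inf\{\, |\d u(x)|^2 - |\xi\cdot\d u(x)|^2 : x \in X,\ \xi \in T_{u(x)}Y,\ |\xi| = 1 \,\}.
$$
Thus the component of $\d u$ orthogonal to any given direction in $Y$ has norm at least $\tau[u]$. Testing with unit vectors of $T_xX$, as in \cite{Yan00}, gives the same number, since a linear map and its adjoint have the same operator norm.

To a section $v$ of $E$ we associate
$$
u_s = \exp_{u_0}(sv), \qquad v_s = \frac{\d u_s}{\d s}, \qquad u = u_1 \qquad (0 \le s \le 1).
$$
As in \cite[\S4]{Yan00}, the distance from $u_0$ to $u$ is measured along this homotopy, by $|v| = |v_s|$. It is at least $d(u_0,u)$, with equality if $Y$ is simply connected. Parallel transport along $s \mapsto u_s(x)$ identifies each $T_{u_s(x)}Y$ with $E_x$, so we may define
$$
D = |\d u - \d u_0|.
$$
The superscript $\perp$ denotes the component orthogonal to $v$.

A \emph{domain} is a relatively compact connected open set $\Omega \subset X$ with smooth boundary. The boundary is nonempty because $X$ is noncompact.

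\section{The distance between homotopic maps}

The following computation is essentially that of \cite{SchYau79} and \cite[\S4, Appendix B]{Yan00}.

\begin{lem}\label{dist}
Let $Y$ have sectional curvature at most $-K^2 \le 0$, and let $v$ be a smooth section of $E$ over an open set. Then
\begin{equation}\label{convex}
\del v_1\cdot\d u \ge \tfrac12\bigl(|\d u|^2 - |\d u_0|^2\bigr).
\end{equation}
If $v_1\cdot\Delta u \ge 0$, then also
\begin{align}
\tfrac12\Delta|v|^2 &\ge D^2 - |v|\,|\Delta u_0|, \label{flat}\\
\tfrac12\Delta|v|^2 &\ge K|v|\tanh(K|v|)\,|(\d u_0)^\perp|^2 - |v|\,|\Delta u_0| \quad \text{where } v \ne 0, \label{neg}\\
\Delta\sqrt{|v|^2+\delta^2} &\ge -|\Delta u_0| \quad \text{for every } \delta > 0. \label{kato}
\end{align}
\end{lem}

\begin{proof}
Fix $x$ and put $J(s) = \d u_s(x)$ and $k = K|v(x)|$. In an orthonormal basis of $T_xX$ the components of $J$ are Jacobi fields, and $J' = \del v_s$. The Jacobi equation gives
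\begin{equation}\label{jacobi}
(J\cdot J')' \ge |J'|^2 + k^2|J^\perp|^2 .
\end{equation}
In particular $|J|^2$ is convex, which is \eqref{convex}.

Integrating $(v_s\cdot J)' = v_s\cdot\del v_s = \frac12\d|v|^2$ over $[0,1]$ gives
\begin{equation}\label{first}
\tfrac12\d|v|^2 = v_1\cdot\d u - v\cdot\d u_0 .
\end{equation}
The divergence of this identity is
$$
\tfrac12\Delta|v|^2 = v_1\cdot\Delta u - v\cdot\Delta u_0 + I, \qquad I = J\cdot J'\big|_0^1 .
$$
By \eqref{jacobi}, $I \ge \int_0^1|J'|^2 \ge D^2$, which proves \eqref{flat}. Next let $Z = J^\perp$ and $\phi(s) = k\tanh(k(1-s))$, so that $\phi' = \phi^2 - k^2$. Then
$$
I \ge \int_0^1 |Z'|^2 + k^2|Z|^2 = \int_0^1 |Z'+\phi Z|^2 - (\phi|Z|^2)' \ge k\tanh k\,|Z(0)|^2,
$$
which proves \eqref{neg}. Finally let $w = \sqrt{|v|^2+\delta^2}$. By \eqref{first}, $|\d w| \le D$. Hence $w\Delta w = \frac12\Delta|v|^2 - |\d w|^2 \ge -w|\Delta u_0|$ by \eqref{flat}.
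\end{proof}

\section{The damped equation}

For a constant $\mu \ge 0$, consider the following equation for a section $v$ of $E$:
\begin{equation}\label{damped}
\Delta u = \mu v_1 .
\end{equation}
Its solutions satisfy $v_1\cdot\Delta u \ge 0$, so all of Lemma~\ref{dist} applies to them.

Let $L_v: E_x \to T_{u(x)}Y$ be the differential of $\exp_{u_0(x)}$ at $v$. It is invertible because $Y$ has no conjugate points, and $L_v v = v_1$. By the chain rule,
\begin{equation}\label{chart}
\d u = H(x,v) + L_v\del v, \qquad \Delta u = L_v\bigl(\Delta v + Q(x,v,\del v)\bigr),
\end{equation}
where $H$ and $Q$ are smooth in their arguments and $H(x,0) = \d u_0$. The first formula shows that, over a compact set, bounds on $|v|$ and $|\d u|$ give a bound on $|\del v|$. The second shows that \eqref{damped} is equivalent to
\begin{equation}\label{semilinear}
\mu v - \Delta v = Q(x,v,\del v).
\end{equation}

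In a local frame of $E$, the operator $\Delta$ is the scalar Laplacian on each component plus terms of lower order, so the linear theory of \cite[Chapters 6, 8, 9]{GilTru} applies. On a domain $\Omega$, with $\mu \ge 0$ and $h$ smooth, the problem $\mu v - \Delta v = h$, $v|_{\d\Omega} = 0$ has a unique smooth solution $v = G_\mu h$. Sections vanishing on $\d\Omega$ satisfy $\|v\|_{C^{1,1/2}} \le C\|\Delta v\|_\infty$. We also use the interior version of this estimate, and Schauder estimates and regularity, both in the interior and up to the boundary.

The Leray--Schauder theorem \cite[Theorem 11.6]{GilTru} reads as follows. Let $\mathcal{B}$ be a Banach space, and let $T: \mathcal{B}\times[0,1] \to \mathcal{B}$ be continuous, map bounded sets to precompact sets, and satisfy $T(\cdot,0) = 0$. If the fixed points of all the maps $T(\cdot,\sigma)$ form a bounded set, then $T(\cdot,1)$ has a fixed point.

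\begin{lem}\label{LS}
Let $\Omega$ be a domain. Suppose that the smooth solutions of \eqref{damped} on $\Ombar$ that vanish on $\d\Omega$ are bounded in $C^1$, uniformly in $\mu \ge 0$. Then there is such a solution with $\mu = 0$.
\end{lem}

\begin{proof}
Let $v = G_\mu h$. At an interior maximum of $|v|^2$ we have $v\cdot\Delta v \le 0$, and so $\mu\|v\|_\infty \le \|h\|_\infty$. It follows that $\|\Delta v\|_\infty \le 2\|h\|_\infty$. Thus
$$
\|G_\mu h\|_{C^{1,1/2}} \le 2C\|h\|_\infty, \qquad \mu\|G_\mu h\|_\infty \le \|h\|_\infty,
$$
with $C$ independent of $\mu$. By density, $G_\mu$ extends to continuous $h$ with the same bounds, and it then gives the weak solution.

Put $G_\infty = 0$. The operators $G_\mu: C^0 \to C^1$ are norm continuous in $\mu \in [0,\infty]$. For finite $\mu$ this follows from $G_\mu - G_\nu = (\nu-\mu)G_\mu G_\nu$, and at $\mu = \infty$ it follows by interpolation between the two bounds. Therefore
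$$
T(v,\sigma) = G_{(1-\sigma)/\sigma}\,Q(x,v,\del v)
$$
is continuous on $C^1(\Ombar,E)\times[0,1]$ and vanishes for $\sigma = 0$. It maps bounded sets to bounded subsets of $C^{1,1/2}$, which are precompact in $C^1$. A fixed point with $\sigma > 0$ is a $C^{1,1/2}$ weak solution of \eqref{semilinear} vanishing on $\d\Omega$, and is smooth on $\Ombar$ by Schauder regularity. So the fixed points are bounded, and $T(\cdot,1)$ has one.
\end{proof}

\section{A priori estimates for the damped equation}

\begin{lem}\label{grad}
Let $\Omega$ be a domain, $\eta: \Ombar \to [0,1]$ a smooth function, and $M \ge 0$. There is a constant $C$, independent of $\mu$, such that every smooth solution of \eqref{damped} on $\Ombar$ with $|v| \le M$ satisfies
$$
\max_{\Ombar}\eta^2|\d u|^2 \le \max_{\d\Omega}\eta^2|\d u|^2 + C .
$$
\end{lem}

\begin{proof}
Put $e = |\d u|^2$, and let $-c \le 0$ be a lower bound for the Ricci curvature on $\Ombar$. Since $Y$ has nonpositive curvature, the Bochner formula \cite{EelSam64} gives
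$$
\tfrac12\Delta e \ge |\del\d u|^2 + \del\Delta u\cdot\d u - ce .
$$
At points where $e \ge |\d u_0|^2$, the middle term $\mu\del v_1\cdot\d u$ is nonnegative by \eqref{convex}. At these points, using $|\del e| \le 2\sqrt{e}\,|\del\d u|$, we get
$$
\Delta(\eta^2e) \ge 2\eta^2|\del\d u|^2 - 8\eta|\del\eta|\sqrt{e}\,|\del\d u| + (\Delta\eta^2 - 2c\eta^2)e \ge -Ae,
$$
where $A = \max(8|\del\eta|^2 + |\Delta\eta^2| + 2c)$. Since $e \le 2D^2 + 2|\d u_0|^2$, inequality \eqref{flat} gives
$$
\Delta|v|^2 \ge e - B, \qquad B = \max_{\Ombar}\bigl(2|\d u_0|^2 + 2M|\Delta u_0|\bigr).
$$

Now let $F = \eta^2e + (A+1)|v|^2$. At an interior maximum of $F$, either $e < |\d u_0|^2 \le B$ or $0 \ge \Delta F \ge e - (A+1)B$. In both cases $e \le (A+1)B$ there. So the lemma holds with $C = (A+1)(B+M^2)$, whether the maximum of $F$ is attained in $\Omega$ or on $\d\Omega$.
\end{proof}

\begin{lem}\label{c1}
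Let $\Omega$ be a domain. The smooth solutions of \eqref{damped} on $\Ombar$ that vanish on $\d\Omega$ are bounded in $C^1$, uniformly in $\mu \ge 0$.
\end{lem}

\begin{proof}
The function $|\Delta u_0|$ is Lipschitz on $\Ombar$, so there is $b \in C^2(\Ombar)$ with
\begin{equation}\label{barrier}
-\Delta b = |\Delta u_0|, \qquad b|_{\d\Omega} = 0 .
\end{equation}
By \eqref{kato}, $\sqrt{|v|^2+\delta^2} - b$ is subharmonic, and it equals $\delta$ on $\d\Omega$. Letting $\delta \to 0$ gives $|v| \le b$. As both sides vanish on $\d\Omega$, we have $|\del v| \le |\del b|$ there. By \eqref{chart}, $|\d u| \le |\d u_0| + |\del b|$ on $\d\Omega$. Lemma~\ref{grad} with $\eta = 1$ now bounds $|\d u|$ on $\Ombar$, and \eqref{chart} bounds $|\del v|$.
\end{proof}

\section{Existence of the harmonic map}\label{exist}

Exhaust $X$ by domains $\Omega_1 \subset \Omega_2 \subset \cdots$. By Lemmas~\ref{LS} and~\ref{c1}, there is a smooth section $v^j$ of $E$ over $\Ombar_j$, vanishing on $\d\Omega_j$, such that $\exp_{u_0}v^j$ is harmonic.

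\begin{lem}\label{limit}
If the functions $|v^j|$ are locally uniformly bounded, then a subsequence of $(v^j)$ converges smoothly on compact sets to a section $v$ for which $\exp_{u_0}v$ is harmonic.
\end{lem}

\begin{proof}
Apply Lemma~\ref{grad} on a fixed domain, with $\eta$ compactly supported in it. Together with \eqref{chart}, this bounds $\del v^j$ locally uniformly. The equation $-\Delta v^j = Q(x,v^j,\del v^j)$ and the interior linear estimates then give local bounds in $C^{1,1/2}$, and successively in every $C^{k,1/2}$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $r = \max|v^j|$ is positive, it is attained in the interior of $\Omega_j$. At that point \eqref{neg} gives
$$
0 \ge \tfrac12\Delta|v^j|^2 \ge r\,(K\tau^2\tanh Kr - \e).
$$
Hence $|v^j| \le R$ for all $j$, and Lemma~\ref{limit} applies.
\end{proof}

\appendix

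\section{Uniqueness and the $L^p$ theorems}\label{others}

For Theorem~\ref{unique} we use the Omori--Yau maximum principle \cite{Yau75}. It says that if $X$ is complete with Ricci curvature bounded below and $F \in C^2(X)$ is bounded above, then there are points $x_i$ with $F(x_i) \to \sup F$ and $\limsup\Delta F(x_i) \le 0$.

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $v'$ be a bounded smooth section with $u' = \exp_{u_0}v'$ harmonic. Lift $u_0$ locally to the universal cover of $Y$, and lift $u$ and $u'$ by exponentiating $v$ and $v'$. The geodesics from the lift of $u$ to the lift of $u'$ define a global smooth section $z$ of $u^*TY$ with $u' = \exp_u z$. We have $|z| \le |v|+|v'|$, and $z$ vanishes only where $v = v'$.

Suppose that $\sup|z| = 2\ell > 0$. Choose $\theta > 0$ with $\theta \le K\ell\tanh K\ell$ and $\theta R^2 \le \ell^2$, and put $F = |z|^2 + \theta|v|^2$. Then $F$ is bounded and $\sup F \ge 4\ell^2$. Consider a point where $F \ge 2\ell^2$, so that $|z| \ge \ell$. Let $a$ be the norm of the component of $\d u$ orthogonal to $z$. The triangle inequality gives $\tau \le a + D$, and hence $D^2 \ge \frac12\tau^2 - a^2$. Applying \eqref{neg} to the pair $(u,z)$ and \eqref{flat} to the pair $(u_0,v)$, we get
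$$
\tfrac12\Delta F \ge \theta a^2 + \theta\bigl(\tfrac12\tau^2 - a^2 - \e R\bigr) \ge \tfrac12\theta\tau^2(1-KR).
$$
The right side is a positive constant, because $KR \le \artanh\frac12 < 1$. This contradicts the Omori--Yau principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lp}]
(a) By \eqref{kato}, $w = \sqrt{|v|^2+\delta^2}$ is subharmonic. Let $\eta$ be Lipschitz with compact support. Multiplying $\Delta w \ge 0$ by $\eta^2w^{p-1}$ and integrating gives $\int\eta^2w^{p-2}|\del w|^2 \le 4(p-1)^{-2}\int w^p|\del\eta|^2$. Therefore
$$
\lambda_0\int\eta^2w^p \le \int|\del(\eta w^{p/2})|^2 \le C_p\int w^p|\del\eta|^2 .
$$
Let $\delta \to 0$. Then take $\eta = 1$ on a ball of radius $r$ with fixed center, with $|\del\eta| \le 1/r$, and let $r \to \infty$. This gives $v = 0$.

(b) Let $b_j$ solve \eqref{barrier} on $\Omega_j$. The proof of Lemma~\ref{c1} shows that $|v^j| \le b_j$. Multiplying \eqref{barrier} by $b_j^{p-1}$ and integrating, we get
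$$
\frac{4(p-1)}{p^2}\lambda_0\|b_j\|_p^p \le (p-1)\int b_j^{p-2}|\del b_j|^2 \le \|b_j\|_p^{p-1}\|\Delta u_0\|_p .
$$
So the $b_j$ are bounded in $L^p$. Their Laplacians are locally uniformly bounded, and hence so are the $b_j$, by the interior linear estimates. Lemma~\ref{limit} gives a limit $v$, and $\|v\|_p < \infty$ by Fatou's lemma.
\end{proof}

\section{The constant is sharp}\label{sharp}

Let $X = \R^3$ have the homogeneous metric $dt^2 + e^{2t}dx^2 + e^{-2t}dz^2$, and let $Y$ be the hyperbolic plane with metric $ds^2 + e^{2s}dy^2$. The volume form of $X$ is $dt\,dx\,dz$, and $\Delta = \d_t^2 + e^{-2t}\d_x^2 + e^{2t}\d_z^2$. A map $u = (s,y)$ has Laplacian
$$
\Delta u = (\Delta s - e^{2s}|\del y|^2)\,\d_s + (\Delta y + 2\del s\cdot\del y)\,\d_y .
$$
The Riemannian submersion $u_0(t,x,z) = (t,x)$ therefore has $K = \tau[u_0] = |\Delta u_0| = 1$.

Suppose that a harmonic map $u = (s,y)$ lies at bounded distance from $u_0$. Then $w = s-t$ is bounded, and $y - x$ is bounded on each slab $|t| \le L$. With $c = \inf e^{2w} > 0$,
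$$
\Delta w = e^{2s}|\del y|^2 \ge c(\d_xy)^2 \ge c + 2c\,\d_x(y-x).
$$
Let $\chi \ge 0$ be a smooth function supported in $[-1,1]$ with integral $1$. Multiply this inequality by $\chi(t/L)\chi(x/N)\chi(z/N)/(LN^2)$ and integrate by parts. For $N \ge 1$ we obtain $c \le CL^{-2} + C_LN^{-1}$, where $C$ is independent of $L$ and $N$, and $C_L$ is independent of $N$. Letting $N \to \infty$ and then $L \to \infty$ gives a contradiction.

\begin{thebibliography}{99}

\bibitem{AkuMat} K. Akutagawa and Y. Matsumoto, \emph{Proper harmonic maps between asymptotically hyperbolic manifolds}, arXiv:1411.5117.

\bibitem{BenHul21} Y. Benoist and D. Hulin, \emph{Harmonic quasi-isometric maps II: negatively curved manifolds}, J. Eur. Math. Soc. \textbf{23} (2021), 2861--2911.

\bibitem{CheJos} W. Chen and J. Jost, \emph{Maps with prescribed tension fields}, arXiv:math/0312233.

\bibitem{Che80} S.-Y. Cheng, \emph{Liouville theorem for harmonic maps}, Proc. Sympos. Pure Math. \textbf{36} (1980), 147--151.

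\bibitem{DinWan91} W.-Y. Ding and Y.-D. Wang, \emph{Harmonic maps of complete noncompact Riemannian manifolds}, Internat. J. Math. \textbf{2} (1991), 617--633.

\bibitem{EelSam64} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{GilTru} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Ham75} R. S. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math., vol. 471, Springer, 1975.

\bibitem{HarWol97} R. Hardt and M. Wolf, \emph{Harmonic extensions of quasiconformal maps to hyperbolic space}, Indiana Univ. Math. J. \textbf{46} (1997), 155--163.

\bibitem{HKW75} S. Hildebrandt, H. Kaul, and K.-O. Widman, \emph{Harmonic mappings into Riemannian manifolds with non-positive sectional curvature}, Math. Scand. \textbf{37} (1975), 257--263.

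\bibitem{Jos95} J. Jost, \emph{Convex functionals and generalized harmonic maps into spaces of non positive curvature}, Comment. Math. Helv. \textbf{70} (1995), 659--673.

\bibitem{Mar15} V. Markovic, \emph{Harmonic maps between 3-dimensional hyperbolic spaces}, arXiv:1308.1710.

\bibitem{RieSmi} J. M. Riestenberg and P. Smillie, \emph{Harmonic maps to Hadamard spaces and a universal higher Teichm\"uller space}, arXiv:2511.11469.

\bibitem{SchUhl83} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

\bibitem{SchYau79} R. Schoen and S.-T. Yau, \emph{Compact group actions and the topology of manifolds with non-positive curvature}, Topology \textbf{18} (1979), 361--380.

\bibitem{TamWan98} L.-F. Tam and T. Y.-H. Wan, \emph{On quasiconformal harmonic maps}, Pacific J. Math. \textbf{182} (1998), 359--383.

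\bibitem{UhlYau86} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem{Yan00} D. Yang, \emph{Deforming a map into a harmonic map}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1021--1038; arXiv:dg-ga/9609008.

\bibitem{Yau75} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
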